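\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathscr B}
\newcommand{\U}{\mathcal U}
\newcommand{\Ave}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\subjclass[2020]{Primary 46B03; Secondary 46B20, 46B26, 46E40, 47B38}
\keywords{primary Banach space, primary factorisation property, vector-valued continuous functions, Lorentz sequence spaces}

\begin{document}

\title[The UPFP for $C(K,E)$]{The Uniform Primary Factorisation Property for $C(K,E)$: Extensions and Counterexamples}
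\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an uncountable compact metrizable space. A.~and P.~Acuaviva proved that the uniform primary factorisation property (UPFP) passes from $E$ to $C(K,E)$ if $E$ is separable and does not contain $c_0$. We replace the second hypothesis by either of two others, namely that $E\simeq\ell_p(E)$ for some $p<\infty$ or that $E$ has an unconditional finite-dimensional decomposition, and in all three cases we characterise the UPFP of $C(K,E)$. We then show that neither hypothesis can simply be removed. There is a separable space $E$ with the UPFP such that $C(K,E)$ fails the UPFP, and there is a uniformly convex space $E$ with the UPFP such that $C(K,E)$ is not even primary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and organisation}

A Banach space $X$ is \emph{primary} if in every decomposition $X=Y\oplus Z$ one of the summands is isomorphic to $X$. Many proofs of primariness give more: for each operator $T$ on $X$, the identity factors through $T$ or through $I-T$, with a constant independent of $T$. This is the \emph{uniform primary factorisation property} (UPFP), studied systematically by Acuaviva and Kania \cite{AK}.

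The UPFP is useful because it can often be transferred from a space $E$ to spaces of $E$-valued functions. Acuaviva \cite[Theorem~1.2]{A} transferred it to $c_0(E)$ and $\ell_\infty(E)$ when $E$ has finite cotype or $E\simeq\ell_p(E)$ for some $p<\infty$. Motivated by questions from \cite{LMMS}, A.~and P.~Acuaviva \cite[Theorem~1.1]{AA} transferred it to $C(K,E)$, for $K$ uncountable, compact and metrizable, when $E$ is separable and contains no copy of $c_0$. To our knowledge this is the best general result for $C(K,E)$. Our first theorem extends it to two classes of spaces that may contain $c_0$, and replaces the UPFP of $E$ by a condition that is also necessary.

\begin{theorem}\label{thm:transfer}
Let $K$ be an uncountable compact metrizable space, and let $E$ be a separable Banach space satisfying at least one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E$ contains no isomorphic copy of $c_0$;
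\item $E\simeq\ell_p(E)$ for some $1\leq p<\infty$;
\item $E$ has an unconditional finite-dimensional decomposition.
\end{enumerate}
Then $C(K,E)$ has the UPFP if and only if there is $C\geq1$ such that
\begin{equation}\label{eq:star}
\begin{gathered}
\text{for every $T\in\B(C(K,E))$, the identity $I_E$ factors}\\
\text{through $T$ or through $I-T$ with constant $C$.}
\end{gathered}
\end{equation}
In particular, if $E$ or $c_0(E)$ has the UPFP, then $C(K,E)$ has the UPFP and is primary.
\end{theorem}

\begin{corollary}
If $E$ has an unconditional basis and the UPFP, or if $E=\ell_1(C(\alpha))$ for a countable ordinal $\alpha$, then $C([0,1],E)$ is primary.
\end{corollary}

\begin{proof}
Apply cases (c) and (b). The space $\ell_1(C(\alpha))$ has the UPFP by \cite[Section~1]{A}.
\end{proof}

One would like the transfer to hold for every Banach space, or at least for every separable one. Our main results show that it does not, and that each of the two hypotheses in \cite{AA} is needed.

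\begin{theorem}\label{thm:sep}
There is a separable Banach space $E$ with a finite-dimensional decomposition and the UPFP such that $C(K,E)$ fails the UPFP for every uncountable compact metrizable space $K$.
\end{theorem}

\begin{theorem}\label{thm:nonsep}
There is a uniformly convex Banach space $E\simeq\ell_{3/2}(E)$ with the UPFP such that, for every uncountable compact metrizable space $K$, the space $C(K,E)$ is not primary and fails the UPFP.
\end{theorem}

Thus unconditionality cannot be omitted from (c), and separability cannot be omitted in cases (a) and (b). We do not know whether there is a \emph{separable} space $E$ with the UPFP for which $C(K,E)$ is not primary.

\subsection{Proof strategy and organisation}

Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:transfer}. We follow the scheme of \cite{AA}: compress $T$ to an operator-valued multiplier, and then select pointwise factorisations continuously on a Cantor set. In case (b) the compression uses a sign-averaging argument like the one in \cite{A}. In case (c) we encode the sign changes of the decomposition in the Cantor set itself, and use a telescoping extension operator of the kind familiar from lifting theorems \cite[Section~II.2]{HWW}.

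Theorem~\ref{thm:sep} is proved in Section~\ref{sec:sep}. The space is generated by three families of vectors $w_i$, $m_i$ and $v_{ik}$. Four incomparable Lorentz norms force every operator to act on all three families, asymptotically, by the same scalar. This gives the UPFP. The formal map $w_i\mapsto\sum_kv_{ik}$ does not take values in $E$, but it can be realised on $C(K,E)$, where it gives a square-zero operator that no compression can make small. The behaviour of flat vectors in Lorentz spaces used here goes back to \cite{ACL}.

Theorem~\ref{thm:nonsep} is proved in Section~\ref{sec:nonsep}. Pisier's factorisation argument \cite{P} shows that every factorisation is controlled by one of only continuum many pairs of Borel kernels. We defeat all of them by a transfinite recursion modelled on that for a Bernstein set. The UPFP of this example combines the gliding hump of Casazza and Lin \cite{CL} with a free selection, as in \cite{AK}.

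\section{Notation and preliminary results}

Scalars may be real or complex. An operator $S$ \emph{factors through} $T$ with constant $C$ if $S=LTR$ for operators $L,R$ with $\norm L\norm R\leq C$. By the Neumann series, if an identity operator factors through $T$ with constant $C$ and $\norm{T'-T}\leq1/(2C)$, then it factors through $T'$ with constant $2C$. The symbol $\Ave$ denotes the average over all choices of signs $\pm$, and $\mathfrak c$ is the cardinality of the continuum.

Let $\Delta=\{0,1\}^\N$. For $t\in\Delta$, let $O_n(t)$ be the set of points agreeing with $t$ in the first $n$ coordinates. Every non-empty closed subset of $\Delta$ is a retract of $\Delta$. By Milutin's theorem \cite{M}, tensored with $E$, we have $C(K,E)\simeq C(\Delta,E)$ for every uncountable compact metrizable $K$. All the properties we consider are isomorphic invariants, so from now on
\[
X=C(\Delta,E).
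\]
Since $X\simeq c_0(X)$, Pe{\l}czy\'nski's decomposition method shows that $X$ is primary if it has the UPFP. For $h\in C(\Delta)$ and $x\in E$, we write $h\otimes x$ for the function $s\mapsto h(s)x$. A strongly continuous map $A\colon\Delta\to\B(E)$ defines the \emph{multiplier} $(M_Af)(t)=A(t)f(t)$ on $X$.

The following selection principle is the one used in \cite[Section~2]{AA}.

\begin{lemma}[Continuous selection]\label{lem:select}
Let $Y$ be Polish, and let $F\subseteq\Delta\times Y$ be a closed set whose projection to $\Delta$ is uncountable. Then $F$ contains the graph of a continuous map defined on a Cantor set $D\subseteq\Delta$.
\end{lemma}

\begin{proof}
The projection is analytic, so it contains a Cantor set, on which the Jankov--von Neumann theorem gives a universally measurable selection. By Lusin's theorem for a nonatomic probability, the selection is continuous on an uncountable compact set, and this set contains a Cantor set. See \cite{K} for these results.
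\end{proof}

\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

In case (c) we renorm $E$ so that the decomposition is $1$-unconditional.

\begin{proposition}[Compression to a multiplier]\label{prop:compress}
Let $E$ satisfy \textup{(a)}, \textup{(b)} or \textup{(c)}. There is $c\geq1$ such that, for all $T\in\B(X)$ and $\eps>0$, there are $J,Q\in\B(X)$ and a multiplier $M_A$ with
\[
QJ=I_X,\qquad\norm Q\norm J\leq c,\qquad\norm{QTJ-M_A}\leq\eps.
\]
\end{proposition}

\begin{proof}[Proof in cases \textup{(a)} and \textup{(b)}]
For $S\in\B(X)$ and $t\in\Delta$ put
\[
\rho_n(S,t)=\sup\{\norm{Sf(t)}:\norm f\leq1,\ f(t)=0,\ f=0\text{ off }O_n(t)\},
\]
and let $\rho(S,t)=\lim_n\rho_n(S,t)$. The supremum is unchanged if $f$ is required to vanish near $t$. Hence, given operators $S_j$ and numbers $r_j<\rho(S_j,t)$, there are disjointly supported $f_j$ in the unit ball of $X$ with $\norm{S_jf_j(t)}>r_j$.

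In case (a), take $S_j=T$. The series $\sum_jTf_j(t)$ is weakly unconditionally Cauchy, so it converges by \cite{BP}. Thus $\rho(T,t)=0$. In this case put $T_j=T$ for all $j$.

In case (b), there are $\iota_j,\pi_j\in\B(E)$ and $c\geq1$ with $\pi_j\iota_j=I_E$, $\norm{\iota_j}\leq1$ and $\sum_j\norm{\pi_jx}^p\leq c^p\norm x^p$. Let these operators act pointwise on $X$, and put $T_j=\pi_jT\iota_j$. For disjointly supported $f_1,\dots,f_N$ in the unit ball,
\[
\sum_{j}\norm{T_jf_j(t)}^p\leq\sum_j\Ave\Big\|\pi_jT\Big(\sum_l\pm\iota_lf_l\Big)(t)\Big\|^p\leq c^p\norm T^p .
\]
Hence $\rho(T_j,t)\to0$ as $j\to\infty$.

In both cases, each $t$ has $\rho_n(T_j,t)<\eps/2$ for some $j$ and $n$. So there are $j$, $n$ and a set $O$ such that $O_n(t)=O$ and this inequality holds for uncountably many $t$. Put $A(t)x=T_j(\one_O\otimes x)(t)$, which is strongly continuous in $t$. Applying the inequality to $f-\one_O\otimes f(t)$ gives, for these $t$,
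\[
\norm{T_jf(t)-A(t)f(t)}\leq\eps\norm f\qquad\text{whenever $f=0$ off $O$.}
\]
The set of $t\in O$ with this property is closed, so it contains a Cantor set $D$. Extend functions from $D$ to $O$ by a retraction and by zero outside $O$, apply $T_j$, and restrict to $D$. After identifying $D$ with $\Delta$, this is the required compression.
\end{proof}

\begin{proof}[Proof in case \textup{(c)}]
Let $P_n$ be the partial sum projections. The group $G=\{-1,1\}^\N$ acts isometrically on $E$ by changing signs; let $dg$ be its Haar measure. Put $\eps_n=2^{-n}\eps/8$.

For $s\in\Delta$, the map $O\mapsto P_nT(\one_O\otimes\cdot)(s)|_{P_nE}$ on clopen sets extends to a measure with values in the finite-dimensional space $\B(P_nE)$. Its variation is at most a constant $C_n$ independent of $s$. Let $a_n(s,s')$ be its atom at $s'$, and put $a_n(s)=a_n(s,s)$. Then $\norm{a_n(s)}\leq\norm T$ and $P_na_{n+1}(s)|_{P_nE}=a_n(s)$. Using the sets $O_m(s)$, we see that $s\mapsto a_n(s)$ is a pointwise limit of continuous functions. By Baire's theorem, all these maps are continuous on some Cantor set $D\subseteq\Delta$.

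Let $X_n$ be the finite-dimensional space of $P_nE$-valued functions depending on the first $n$ coordinates. For $u=(\tau,\gamma)\in\{0,1\}^n\times\{-1,1\}^n$, let $u^-$ be its predecessor of length $n-1$. Starting from $V_\varnothing=\Delta$, we choose points $s_u\in D$ and clopen sets with $s_u\in V_u\subseteq W_u\subseteq V_{u^-}$. The $W_u$ of length $n$ will be pairwise disjoint and of diameter at most $2^{-n}$. Writing
\[
J_nf=\sum_{u=(\tau,\gamma)}\one_{W_u}\otimes\gamma f(\tau)\qquad(f\in X_n),
\]
we require, for all $f\in X_n$ and all $u=(\tau,\gamma)$ of length $n$,
\begin{align}
\norm{P_nTJ_nf(s_u)-a_n(s_u)\gamma f(\tau)}&\leq\eps_n\norm f,\label{eq:c1}\\
\norm{TJ_nf(s)-TJ_nf(s_u)}&\leq\eps_n\norm f&&(s\in V_u),\label{eq:c2}\\
\norm{a_{n+1}(s)-a_{n+1}(s_u)}&\leq\eps_n&&(s\in V_u\cap D).\label{eq:c3}
\end{align}
At stage $n$, take pairwise disjoint $N$-point subsets of the sets $D\cap V_{u^-}$, one for each $u$, and pick the $s_u$ from them independently and uniformly. The expectation of $\sum_{u\neq u'}\norm{a_n(s_u,s_{u'})}$ is at most $16^nC_n/N$, so for large $N$ some choice makes this sum smaller than $\eps_n/2$. Sufficiently small $W_u$ now give \eqref{eq:c1}, and then sufficiently small $V_u$ give \eqref{eq:c2} and \eqref{eq:c3}.

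For $(t,g)\in\Delta\times G$, let $u_n=(t|_n,g|_n)$, and let $\theta(t,g)$ be the point of $\bigcap_nV_{u_n}$. Let $\Pi_0=0$ and $\Pi_nf(t)=P_nf(t_1,\dots,t_n,0,0,\dots)$. These are commuting contractive projections onto the $X_n$, and they tend strongly to $I_X$. Define
\[
Qf(t)=\int_Gg\,f(\theta(t,g))\,dg,\qquad J=\sum_{n\geq1}J_n(\Pi_n-\Pi_{n-1}),
\]
the latter initially on $\bigcup_NX_N$. If $f\in X_N$ and $s\in\Delta$, then either $Jf(s)=0$ or $Jf(s)=\gamma\Pi_nf(\tau)$, where $u=(\tau,\gamma)$ has the greatest length $n\leq N$ such that $s\in W_u$. So $J$ extends to a contraction with $Jf(\theta(t,g))=gf(t)$. Thus $QJ=I_X$ and $\norm Q\leq1$.

Put $B_n(t)=\int_Gg\,a_n(s_{u_n})\,g\,dg\in\B(P_nE)$. If a vector $y$ depends only on $g|_n$, then integrating $gy$ over the remaining coordinates of $g$ gives $gP_ny$. Therefore \eqref{eq:c2} and \eqref{eq:c1} yield
\[
\norm{QTJ_nf(t)-B_n(t)f(t)}\leq2\eps_n\norm f\qquad(f\in X_n),
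\]
while \eqref{eq:c3} yields $\norm{B_{n+1}(t)|_{P_nE}-B_n(t)}\leq\eps_n$. As $\norm{B_n(t)}\leq\norm T$, the formula $A(t)x=\lim_nB_n(t)P_nx$ defines a strongly continuous map, and $\norm{A(t)|_{P_nE}-B_n(t)}\leq2\eps_n$. Hence $QTJ_n-M_A$ has norm at most $4\eps_n$ on $X_n$, and $\norm{QTJ-M_A}\leq\sum_n8\eps_n=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Suppose that $E$ is complemented in a space $F$ with the UPFP, and that $F$ is complemented in $X$. Compressing $T$ to $F$ gives \eqref{eq:star}. This applies with $F=X$, $F=E$ or $F=c_0(E)$, so it remains to show that \eqref{eq:star} implies the UPFP.

Given $T\in\B(X)$, apply Proposition~\ref{prop:compress} with $\eps=1/(2C)$. Identify $\Delta$ with $\Delta\times\Delta$, and thus $X$ with $C(\Delta,X)$. Then $M_A$ becomes multiplication by the strongly continuous field $H(t)=M_{A(t,\cdot)}\in\B(X)$. By \eqref{eq:star}, for every $t$ there are $L\colon X\to E$ and $R\colon E\to X$ of norm at most $\sqrt C$ such that
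\[
LH(t)R=I_E\qquad\text{or}\qquad L(I-H(t))R=I_E .
\]
One of the two alternatives holds for uncountably many $t$. Since $E$ and $X$ are separable, the balls containing $L$ and $R$ are Polish in the strong operator topology, and each alternative defines a closed set of triples $(t,L,R)$. Lemma~\ref{lem:select} gives strongly continuous solutions $L(t)$, $R(t)$ on a Cantor set $D$. Multiplying by these fields, and using a retraction onto $D$, we factor the identity of $C(D,E)\cong X$ through $M_A$ or $I-M_A$ with constant $C$. Since $Q(I-T)J=I-QTJ$, the identity $I_X$ factors through $T$ or $I-T$ with constant $2cC$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sep}}\label{sec:sep}

\subsection{Four Lorentz norms}

Choose concave piecewise linear functions $g_1,\dots,g_4$ on $[0,\infty)$, vanishing at $0$, in consecutive stages $r=1,2,\dots$. At stage $r$, let $a\equiv r\pmod4$. Give $g_a$ slope $4^{-r}/2$ and the other three functions slope $4^{-r}$, and continue for at least one unit of length, until $g_a\geq r$ and $g_b\geq g_a+r$ for all $b\neq a$.

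Put $\omega^a_n=\exp(-g_a(\log n))$. Each sequence $\omega=\omega^a$ decreases from $1$ to $0$ and satisfies
\[
\omega_{Nn}\geq\omega_N\omega_n,\qquad\lim_{n\to\infty}\frac{\omega_{Nn}}{\omega_n}=1,\qquad\omega_n\leq\sqrt{N/n}\;\omega_N\quad(n\leq N).
\]
For a scalar sequence $y$, let $y^*$ be the decreasing rearrangement of $|y|$, and set
\[
|y|_a=\Big(\sum_n\omega^a_n\,y^*(n)^2\Big)^{1/2},\qquad|y|_\infty=\sup_j|y(j)|,\qquad\varphi_a(N)=|\one_{[1,N]}|_a .
\]
Then $|y|_\infty\leq|y|_a$ and $N\omega^a_N\leq\varphi_a(N)^2\leq2N\omega_N^a$. In particular, $\varphi_a(N)=o(\sqrt N)$, and $|y|_a<\infty$ implies $y(j)\to0$. By construction,
\begin{equation}\label{eq:incomp}
\liminf_{n\to\infty}\,\max_{b\neq a}\frac{\varphi_b(Pn)}{\varphi_a(Pn)}=0\qquad(a=1,\dots,4,\ P\in\N).
\end{equation}

\begin{lemma}[Cotype estimates]\label{lem:cotype}
For each $N$ there is a constant $C_N$ such that, for every $a$ and all sequences $y_1,\dots,y_N$ of finite $|\cdot|_a$-norm,
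\begin{align}
\frac1N\sum_r|y_r|_a&\leq\frac3{\varphi_a(N)}\,\Ave\Big|\sum_r\pm y_r\Big|_a,\label{eq:cot1}\\
\frac1N\sum_r|y_r|_a&\leq\frac3{\sqrt N}\,\Ave\Big|\sum_r\pm y_r\Big|_a+C_N\sum_r|y_r|_\infty .\label{eq:cot2}
\end{align}
\end{lemma}

\begin{proof}
Write $\omega=\omega^a$, and suppose that $\omega_{Nn}\geq\kappa\omega_n$ for all $n>n_0$. Put
\[
h_r^2=\sum_{n>n_0}\omega_ny_r^*(n)^2=\sum_ju_r(j)|y_r(j)|^2,
\]
where $u_r$ takes each value $\omega_n$, $n>n_0$, at most once and otherwise vanishes. The $n$-th largest value of $\max_ru_r$ is at most $\omega_{n_0+\lceil n/N\rceil}\leq\omega_n/\kappa$. By the rearrangement inequality and Khintchine's inequality in each coordinate,
\[
\kappa\sum_rh_r^2\leq\Big|\Big(\sum_r|y_r|^2\Big)^{1/2}\Big|_a^2\leq4\Big(\Ave\Big|\sum_r\pm y_r\Big|_a\Big)^2 .
\]
Also $|y_r|_a\leq h_r+\sqrt{n_0}\,|y_r|_\infty$. Apply the Cauchy--Schwarz inequality, with $n_0=0$ and $\kappa=\omega_N$ for \eqref{eq:cot1}, and with $\kappa=1/2$ and $n_0$ large for \eqref{eq:cot2}.
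\end{proof}

\subsection{The space}

Let $E_{00}$ be the vector space with Hamel basis $w_i$, $m_i$ ($i\in\N$) and $v_{ik}$ ($1\leq i\leq k$). Put $z_{in}=m_i+\sum_{k=i}^nv_{ik}$ for $i\leq n$. For a linear functional $\phi$ on $E_{00}$, write $\phi^w=(\phi(w_i))_i$ and $\phi^m=(\phi(m_i))_i$, and define
\begin{gather*}
[\phi]_1=|\phi^w|_1,\qquad[\phi]_2=|\phi^w-\phi^m|_2,\qquad[\phi]_3=|\phi^m|_3,\\
[\phi]_4=\sup_n\big|(\phi(z_{in}))_{i\leq n}\big|_4,\qquad
[\phi]_5=\sum_k\max_{a=1,2}\big|(\phi(v_{ik}))_{i\leq k}\big|_a,\\
[\phi]_6=\sup_{I_1<\dots<I_d}\bigg|\bigg(\Big|\Big(\sum_{k\in I_l}\phi(v_{ik})\Big)_{i\leq\min I_l}\Big|_4\bigg)_{l\leq d}\bigg|_4 .
\end{gather*}
The last supremum is over finite systems of successive finite intervals of $\N$. Let $\norm\phi=\max_{b\leq6}[\phi]_b$, and let $E$ be the completion of $E_{00}$ under the norm $\norm x=\sup_{\norm\phi\leq1}|\phi(x)|$.

The six seminorms are lower semicontinuous for pointwise convergence. By the bipolar theorem, $E^*$ is the space of all $\phi$ with $\norm\phi<\infty$, with this norm. The basis vectors and the coordinate functionals $w_i^*$, $m_i^*$, $v_{ik}^*$ have norm one. Say that $w_k$, $m_k$ and $v_{ik}$ have \emph{level} $k$. The projection onto the levels at most $N$ sends $z_{in}$ to $z_{i,\min(n,N)}$ if $i\leq N$ and to $0$ otherwise, so its adjoint increases none of the seminorms. Thus the levels form a finite-dimensional decomposition of $E$.

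For $\phi\in E^*$, put $\phi^v=(\sum_k\phi(v_{ik}))_i$. Letting $n\to\infty$ in $[\phi]_4$, and using the intervals $(n,n']$ in $[\phi]_6$, we obtain
\begin{equation}\label{eq:v}
|\phi^v|_1,\,|\phi^v|_2\leq[\phi]_5,\qquad|\phi^m+\phi^v|_4\leq[\phi]_4\leq|\phi^m+\phi^v|_4+[\phi]_6 .
\end{equation}
Define $\tilde\phi$ by $\tilde\phi(w_i)=\phi^v(i)$ and $\tilde\phi(m_i)=\tilde\phi(v_{ik})=0$. Then $\norm{\tilde\phi}\leq[\phi]_5$, and $[\tilde\phi]_b=0$ for $b\geq3$.

We identify $\Phi\in X^*$ with the finitely additive $E^*$-valued function $O\mapsto\Phi_O=\Phi(\one_O\otimes\cdot)$ on clopen sets. We define $\Phi^w$, $\Phi^m$, $\Phi^v$ and $\tilde\Phi$ setwise. A seminorm applied to a set function always means its variation. For example, $[\Phi]_b=\sup\sum_O[\Phi_O]_b$, the supremum being over finite clopen partitions of $\Delta$. The variation of the norm of $E^*$ is the norm of $X^*$, so
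\[
\max_b[\Phi]_b\leq\norm\Phi\leq\sum_b[\Phi]_b .
\]
Summing over a fine partition shows that \eqref{eq:cot1}, \eqref{eq:cot2} and \eqref{eq:v} hold for set functions too.

\subsection{Rigidity}

Fix a free ultrafilter $\U$ on $\N$. A set of pairs $(i,k)$ is \emph{large} if, for $\U$-most $i$, it contains $(i,k)$ for $\U$-most $k$. Write $\lim_{i,k}=\lim_{i\to\U}\lim_{k\to\U}$, and call a family of numbers \emph{null} if this limit is zero. For sequence-valued set functions, $\mu_{ik}\approx\nu_{ik}$ means that $|\mu_{ik}-\nu_{ik}|_\infty$ is null.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $S\colon X\to E$ be an operator, and put $\alpha_i=S^*w_i^*$, $\beta_i=S^*m_i^*$ and $\gamma_{ik}=S^*v_{ik}^*$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $[\alpha_i]_5$ and $[\beta_i]_5$ are null;
\item $\alpha_i^m\approx0$, $\beta_i^w\approx0$ and $\alpha_i^w\approx\beta_i^m\approx\gamma_{ik}^v$;
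\item $\norm{\alpha_i-\tilde\gamma_{ik}}$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a bounded family $(\xi_{ik})$ in a normed space \emph{$a$-thin} if, for every $\eps>0$, every large set contains some $N$ pairs such that all signed sums of the corresponding $\xi_{ik}$ have norm at most $\eps\varphi_a(N)$. Bounded linear maps preserve this property. By \eqref{eq:cot1}, if a family of set functions is $a$-thin for the norm $|\cdot|_a$, then its $|\cdot|_a$-norms are null.

\emph{Step 1: thin families in $E^*$.} Every large set contains arbitrarily many pairs with distinct $i$ and a common $k$. A signed sum over $N$ such pairs has norm at most $\max_{b\in B}\varphi_b(N)$, with $B$ as follows; the last row then follows from \eqref{eq:incomp}.
\[
\begin{array}{c|cccc}
\text{family}&m_i^*&w_i^*+m_i^*&w_i^*&v_{ik}^*\\\hline
B&\{2,3,4\}&\{1,3,4\}&\{1,2\}&\{1,2,4\}\\
\text{$a$-thin for}&a=1&a=2&a=3,4&a=3
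\end{array}
\]
We claim that $(m_i^*-v_{ik}^*)$ is $4$-thin. Given $P$ and $n$, a large set contains sets $F_r\times\{k_r\}$, $r\leq P$, with $|F_r|=n$ and $F_1\leq k_1<F_2\leq k_2<\cdots$. Let $\phi$ be a signed sum over these $Pn$ pairs. The seminorms $[\phi]_1$, $[\phi]_2$, $[\phi]_3$ and $[\phi]_5$ are at most $P\max_{b\neq4}\varphi_b(Pn)$. If $\phi(z_{il})\neq0$, then $i\in F_r$ and $i\leq l<k_r$ for some $r$. For given $l$ at most one $r$ can occur, so $[\phi]_4\leq\varphi_4(n)$. In $[\phi]_6$ at most $P$ intervals contribute, and an interval $I$ sees only the set $F_r$ of the first $k_r\in I$, because of the restriction $i\leq\min I$. Thus $[\phi]_6\leq\varphi_4(P)\varphi_4(n)$. Since
\[
\limsup_{n\to\infty}\frac{\varphi_4(P)\varphi_4(n)}{\varphi_4(Pn)}\leq2\sqrt{\omega^4_P},
\]
the claim follows by choosing $P$ large and then $n$ by \eqref{eq:incomp}.

Applying $S^*$, we conclude that the following are null:
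\begin{equation}\label{eq:null}
\begin{gathered}
|\beta_i^w|_1,\qquad|\alpha_i^w+\beta_i^w-\alpha_i^m-\beta_i^m|_2,\qquad|\alpha_i^m|_3,\qquad|\gamma_{ik}^m|_3,\\
|\alpha_i^m+\alpha_i^v|_4,\qquad|\beta_i^m+\beta_i^v-\gamma_{ik}^m-\gamma_{ik}^v|_4 .
\end{gathered}
\end{equation}
For the same reason, for fixed $j\leq l$ the variations of the scalar set functions $O\mapsto(\alpha_i)_O(v_{jl})$ and $O\mapsto(\beta_i)_O(v_{jl})$ are null.

\emph{Step 2: $[\alpha_i]_5$, $[\beta_i]_5$ and $[\alpha_i]_6$ are null.} For $b=5,6$, let $[\cdot]_b^{n,n'}$ be the seminorm obtained by using only levels, respectively intervals, in $(n,n']$. Suppose that $\lim_{i\to\U}[\alpha_i]_b>\delta>0$. Deleting the levels up to $n$ lowers $[\phi]_b$ by at most $\sum_{j\leq l\leq n}|\phi(v_{jl})|$. So, by the last sentence of Step~1, there are increasing sequences $(i_r)$ and $(n_r)$ with $[\alpha_{i_r}]_b^{n_{r-1},n_r}>\delta$ for all $r$. For any $\phi_1,\dots,\phi_N\in E^*$ we have
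\begin{align*}
\sum_r[\phi_r]_5^{n_{r-1},n_r}&\leq\Ave\Big[\sum_r\pm\phi_r\Big]_5,\\
\frac1N\sum_r[\phi_r]_6^{n_{r-1},n_r}&\leq\frac3{\varphi_4(N)}\,\Ave\Big[\sum_r\pm\phi_r\Big]_6 .
\end{align*}
The first inequality holds because $[\cdot]_5$ is a sum over levels. For the second, choose an optimal system of intervals in $(n_{r-1},n_r]$ for each $\phi_r$. For each of its intervals, choose a norming functional for the corresponding inner vector of $\phi_r$. The systems together form one admissible system. This gives a linear map $\Lambda$ from $E^*$ into finite sequences with $|\Lambda\phi|_4\leq[\phi]_6$ for all $\phi$ and $|\Lambda\phi_r|_4\geq[\phi_r]_6^{n_{r-1},n_r}$. Now apply \eqref{eq:cot1} to the $\Lambda\phi_r$.

Both inequalities pass to variations. Since $\norm{\sum_{r\leq N}\pm\alpha_{i_r}}$ is at most $\norm S\max\{\varphi_1(N),\varphi_2(N)\}$, the case $b=5$ is impossible for large $N$, and the case $b=6$ contradicts \eqref{eq:incomp}. The argument for $[\beta_i]_5$ is the same. This proves (i).

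\emph{Step 3: conclusion.} By (i) and \eqref{eq:v}, $\beta_i^v\approx0$. Now (ii) follows from \eqref{eq:null}.

Put $\Psi_{ik}=\alpha_i-\tilde\gamma_{ik}$. For $b\geq3$ we have $[\Psi_{ik}]_b=[\alpha_i]_b$, which is null by \eqref{eq:null}, Step~2 and \eqref{eq:v}. For $a=1,2$ we have $[\Psi_{ik}]_a=|\mu_{ik}|_a$, where $\mu_{ik}$ is $\alpha_i^w-\gamma_{ik}^v$, respectively $\alpha_i^w-\alpha_i^m-\gamma_{ik}^v$. By (ii), $\mu_{ik}\approx0$. Apply \eqref{eq:cot2} to $N$ pairs with distinct $i$ and a common $k$, chosen so that $|\mu_{ik}|_a$ and $|\mu_{ik}|_\infty$ are arbitrarily close to their limits. This gives
\[
\lim_{i,k}|\mu_{ik}|_a\leq6\norm S\,\frac{\max_b\varphi_b(N)}{\sqrt N}.
\]
Letting $N\to\infty$ proves (iii).
\end{proof}

\subsection{Operators on $E$ and on $C(\Delta,E)$}

\begin{proposition}\label{prop:E}
The space $E$ has the UPFP, with constant $8$.
\end{proposition}

\begin{proof}
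Given $i_1\leq k_1<i_2\leq k_2<\cdots$, define $R$ and $L$ by
\begin{gather*}
Rw_p=w_{i_p},\qquad Rm_p=m_{i_p},\qquad Rv_{pq}=\sum_{i_q\leq k<i_{q+1}}v_{i_pk},\\
Lw_{i_p}=w_p,\qquad Lm_{i_p}=m_p,\qquad Lv_{i_pk_q}=v_{pq}\quad(p\leq q),
\end{gather*}
with $L$ vanishing on the other basis vectors. Then $LR=I_E$.

We have $Rz_{pq}=z_{i_p,i_{q+1}-1}$, and $R$ carries an interval of levels $[q,q']$ to $[i_q,i_{q'+1})$. Hence $R^*$ increases none of the six seminorms. Nor does $L^*$, except possibly $[\cdot]_4$. For $[\cdot]_6$, note that if $k_q\in I$ and $i_p\leq\min I$, then $p\leq q$. For $[\cdot]_4$, let $k_q\leq n<k_{q+1}$, where $k_0=0$. Then $Lz_{i_pn}=z_{pq}$ for $p\leq q$, and the only other possible non-zero term is $Lz_{i_{q+1}n}=m_{q+1}$. Thus $\norm R\leq1$ and $\norm L\leq2$.

Let $A\in\B(E)$, and put
\[
\lambda=\lim_{i\to\U}w_i^*(Aw_i),\qquad b(i,j)=\lim_{k\to\U}(A^*v_{ik}^*)^v(j).
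\]
Apply Lemma~\ref{lem:rigid} to $Sf=Af(t)$, for any fixed $t$. Along $\U$, the seminorms $[A^*w_i^*]_5$ and $[A^*m_i^*]_5$ tend to $0$, the $2\times2$ matrix of $A$ with respect to $w_i,m_i$ tends to $\lambda$ times the identity, and $b(i,i)\to\lambda$. Moreover, $b(i,j)\to0$ when one index is fixed and the other tends to infinity. Indeed, $|(b(i,j))_j|_1\leq\norm A$ by \eqref{eq:v}, and for fixed $j$ every signed sum of $N$ of the numbers $b(i,j)$ has modulus at most $\norm A\sqrt N$.

Let $d_q$ be the number of basis vectors of level at most $q$, and take $\eps_q\downarrow0$ with $\sum_qd_q^2\eps_q<1/16$. Recursively, choose $i_q>k_{q-1}$ so that the following are at most $\eps_q$:
\begin{itemize}
\item $|\phi(w_{i_q})|$, $|\phi(m_{i_q})|$ and $\sum_{k\geq i_q}\max_j|\phi(v_{jk})|$, whenever $\phi$ is one of $A^*w_{i_p}^*$, $A^*m_{i_p}^*$, $A^*v_{i_pk_r}^*$ with $p\leq r<q$;
\item $[A^*w_{i_q}^*]_5$ and $[A^*m_{i_q}^*]_5$;
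\item the moduli of the entries of $A-\lambda I$ in the rows $w_{i_q}^*,m_{i_q}^*$ and the columns $w_{i_p},m_{i_p}$, $p\leq q$;
\item $|b(i_q,i_q)-\lambda|$, and $|b(i_p,i_q)|$, $|b(i_q,i_p)|$ for $p<q$.
\end{itemize}
Then choose $k_q\geq i_q$ so that, for $p,p'\leq q$ and $\phi=A^*v_{i_pk_q}^*$, the numbers
\[
|\phi(w_{i_{p'}})|,\qquad|\phi(m_{i_{p'}})|,\qquad\sum_{k<i_q}|\phi(v_{i_{p'}k})|,\qquad|\phi^v(i_{p'})-b(i_p,i_{p'})|
\]
are at most $\eps_q$. This is possible because $v_{ik}^*\to0$ weak$^*$ as $k\to\infty$.

Let $S_{pp'}x=\sum_{q\geq\max(p,p')}v_{p'q}^*(x)v_{pq}$. The seminorm $[\cdot]_5$ shows that $\norm{S_{pp'}}\leq1$. Put
\[
B=\lambda I+\sum_{p,p'}\big(b(i_p,i_{p'})-\lambda\delta_{pp'}\big)S_{pp'} .
\]
Then $\norm{B-\lambda I}\leq\sum_qd_q^2\eps_q$. By the choices above, every matrix entry of $LAR-B$ has modulus at most $3\eps_q$, where $q$ is the larger of the levels of its row and its column. Therefore $\norm{LAR-\lambda I}<1/4$. One of $|\lambda|$ and $|1-\lambda|$ is at least $1/2$, so one of $LAR$ and $L(I-A)R$ has an inverse of norm at most $4$.
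\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
By Proposition~\ref{prop:E}, it remains to show that $X$ fails the UPFP. Define $U_k\in\B(E)$ by $U_kx=\sum_{j\leq k}w_j^*(x)v_{jk}$. For $\phi\in E^*$ we have $U_k^*\phi=\sum_{j\leq k}\phi(v_{jk})w_j^*$, so $\sum_k\norm{U_k^*\phi}=[\phi]_5$. In particular, $\norm{\sum_kU_kx_k}\leq\max_k\norm{x_k}$ for finite sums. Let $\tau_k(t)=(t_1,\dots,t_k,0,0,\dots)$. By uniform continuity, the series
\[
(\mathcal Nf)(t)=\sum_{k\geq1}U_k\big(f(t)-f(\tau_k(t))\big)
\]
converges uniformly and defines an operator $\mathcal N\in\B(X)$.

Let $U_k$ act pointwise on $X$. For $\Phi\in X^*$ we have $\sum_k\norm{U_k^*\Phi}\leq[\Phi]_5$ and $\sum_kU_k^*\Phi=\tilde\Phi$. Consequently
\begin{equation}\label{eq:N}
\norm{\mathcal N^*\Phi}\leq2[\Phi]_5\qquad\text{and}\qquad\mathcal N^*\Phi-\tilde\Phi\in Z,
\end{equation}
where $Z$ is the closed span of the countably many functionals $\delta_s\otimes w_j^*\colon f\mapsto w_j^*(f(s))$, with $j\in\N$ and $s$ eventually zero.

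Suppose that $L(\theta I+M\mathcal N)R=I_X$, where $L,R\in\B(X)$, $M$ is a scalar and $\theta\in\{0,1\}$. We show that $\theta=1$ and $|M|\leq\norm L\norm R$.

For $\Psi\in X^*$, let $\langle\Psi\rangle_{t,i}=\lim_n\Psi(\one_{O_n(t)}\otimes w_i)$. This is the atom at $t$ of a scalar measure, and $|\langle\Psi\rangle_{t,i}|\leq\norm\Psi$. Since $Z$ is separable and a measure has only countably many atoms, we may fix $t$ such that $\langle R^*\zeta\rangle_{t,i}=0$ for all $\zeta\in Z$ and all $i$. Apply Lemma~\ref{lem:rigid} to $Sf=(Lf)(t)$. Taking adjoints in the factorisation gives
\[
\theta R^*\alpha_i+MR^*\mathcal N^*\alpha_i=\delta_t\otimes w_i^*,\qquad
\theta R^*\gamma_{ik}+MR^*\mathcal N^*\gamma_{ik}=\delta_t\otimes v_{ik}^* .
\]
By \eqref{eq:N} and Lemma~\ref{lem:rigid}(i), $\norm{\mathcal N^*\alpha_i}$ is null. The first identity therefore shows that $\theta=1$ and $\lim_{i\to\U}\langle R^*\alpha_i\rangle_{t,i}=1$. By \eqref{eq:N}, the choice of $t$ and Lemma~\ref{lem:rigid}(iii),
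\[
\lim_{i,k}\langle R^*\mathcal N^*\gamma_{ik}\rangle_{t,i}=\lim_{i,k}\langle R^*\tilde\gamma_{ik}\rangle_{t,i}=\lim_{i\to\U}\langle R^*\alpha_i\rangle_{t,i}=1 .
\]
Since $v_{ik}^*(w_i)=0$, the second identity now gives $M=-\lim_{i,k}\langle R^*\gamma_{ik}\rangle_{t,i}$, whence $|M|\leq\norm L\norm R$.

Thus, for $M>C$, the identity factors with constant $C$ through neither $M\mathcal N$ nor $I-M\mathcal N$. As $C$ is arbitrary, $X$ fails the UPFP.
\end{proof}

\section{Proof of Theorem~\ref{thm:nonsep}}\label{sec:nonsep}

Let $\Gamma$ be the set of non-empty finite subsets of the interval $(3/2,2)$. For $\gamma=\{p_1<\dots<p_n\}\in\Gamma$, put
\[
E_\gamma=\ell_{p_1}(\ell_{p_2}(\cdots(\ell_{p_n})\cdots)),\qquad\text{and let}\qquad E=\Big(\bigoplus_{\gamma\in\Gamma}E_\gamma\Big)_{\ell_{3/2}} .
\]
The lattice $E$ is $3/2$-convex and $2$-concave with constants one. Hence it is uniformly convex and has cotype $2$, and similarly $E_\gamma$ has type $\min\gamma$; see \cite[Section~1.f]{LT}. If $\gamma\subseteq\beta$, then fixing the extra coordinates exhibits $E_\gamma$ as a $1$-complemented subspace of $E_\beta$.

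\begin{proposition}\label{prop:nonsepE}
The space $E$ has the UPFP, and $E\simeq\ell_{3/2}(E)$.
\end{proposition}

\begin{proof}
Let $A_0\in\B(E)$ and $A_1=I-A_0$. The unit vector basis of $E_\beta$ is indexed by $\N^n$, where $n=|\beta|$. Call a subset of $\N^n$ \emph{full} if it is the set of branches of a subtree in which every non-terminal node has infinitely many successors. A full set spans a $1$-complemented isometric copy of $E_\beta$. By induction on $n$, if $\N^n$ is split into two sets, then one of them contains a full set. So for some $\sigma\in\{0,1\}$ the diagonal entries of $A_\sigma$ have modulus at least $1/2$ on a full set.

Choose a full subset one branch at a time, with infinitely many candidates at each step. Since the basis and its dual are weakly null, we can arrange that the moduli of the off-diagonal entries sum to less than $1/4$. The resulting compression has an inverse of norm at most $4$. Thus $\Gamma=\Gamma_0\cup\Gamma_1$, where $\beta\in\Gamma_\sigma$ means that $I_{E_\beta}$ factors with constant $4$ through the $\beta$-th diagonal block of $A_\sigma$.

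For some $\sigma$, every $\gamma\in\Gamma$ has $\mathfrak c$ supersets in $\Gamma_\sigma$. Otherwise, the union of a counterexample for $\sigma=0$ and one for $\sigma=1$ would have fewer than $\mathfrak c$ supersets in $\Gamma$. As $E_\beta$ and $E_\beta^*$ are separable, each block row and each block column of $A_\sigma$ has only countably many non-zero blocks. By a recursion of length $\mathfrak c$, we can therefore choose distinct sets $\beta(\gamma)\in\Gamma_\sigma$ with $\beta(\gamma)\supseteq\gamma$, such that all blocks of $A_\sigma$ between two different chosen sets vanish. Summing the factorisations, we factor $I_E$ through $A_\sigma$ with constant $4$.

Choosing infinitely many distinct supersets for each $\gamma$ in the same way shows that $\ell_{3/2}(E)$ is complemented in $E$. Pe{\l}czy\'nski's decomposition method gives $E\simeq\ell_{3/2}(E)$.
\end{proof}

Let $\mathcal P$ be the compact metrizable space of Borel probabilities on $\Delta$. The proof of the next lemma is Pisier's argument from \cite{P}, applied to vector-valued functions.

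\begin{lemma}[Control measures]\label{lem:control}
For every $T\in\B(X)$ there are a constant $C$ and a Borel map $t\mapsto\lambda_t\in\mathcal P$ such that
\begin{equation}\label{eq:control}
\norm{Tf(t)}^2\leq C\norm f\int_\Delta\norm{f(s)}\,d\lambda_t(s)\qquad(f\in X,\ t\in\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and put $Sf=Tf(t)$. Let $\kappa$ be the supremum of $(\sum_i\norm{Sf_i}^2)^{1/2}$ over finite families with $\sum_i\norm{f_i(s)}\leq1$ for all $s$. Then $\kappa\leq c\norm T$, where $c$ is the cotype $2$ constant of $E$. We may assume that $S\neq0$, and we rescale $S$ so that $\kappa=1$.

Given $\eps>0$, choose such a family and functionals with $\sum_i\norm{y_i^*}^2\leq1$ and $\operatorname{Re}\sum_iy_i^*(Sf_i)>1-\eps$. The functional $\lambda^\eps(h)=\operatorname{Re}\sum_iy_i^*(S(hf_i))$ on real $C(\Delta)$ has norm at most one. If $\norm f\leq1$ and $h(s)=\norm{f(s)}$, then $f$ and the functions $(1-h)f_i$ form another such family. Hence $\norm{Sf}^2+\lambda^\eps(1-h)^2\leq1$. A weak$^*$ cluster point $\lambda$ of the $\lambda^\eps$, as $\eps\to0$, is a probability, and it satisfies $\norm{Sf}^2\leq2\lambda(h)$.

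With $C=2c^2\norm T^2$, the pairs $(t,\lambda)$ satisfying \eqref{eq:control} for all $f$ thus form a compact subset of $\Delta\times\mathcal P$ with non-empty sections. Such a set has a Borel selection \cite[Theorem~18.18]{K}.
\end{proof}

\begin{lemma}[A Pitt-type estimate]\label{lem:pitt}
Let $3/2<p<2$, and let $B\colon\ell_p\to E$ be an operator whose $\gamma$-th component has finite rank whenever $p\in\gamma$. Then
\[
N^{-1/p}\,\Ave\Big\|\sum_{i\leq N}\pm Be_i\Big\|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
If $q<p$, then every operator $B'$ from $\ell_p$ into an $\ell_q$-sum is a norm limit of its truncations to finitely many summands. Otherwise there would be $\delta>0$, normalised successive blocks $x_n$ and disjoint finite sets of summands, the $n$-th of which carries a part of $B'x_n$ of norm at least $\delta$. Averaging over signs would give $\delta N^{1/q}\leq\norm{B'}N^{1/p}$ for all $N$.

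Apply this first to the outer sum. Then, in each remaining $E_\gamma$ with $p\notin\gamma$, apply it successively to the exponents smaller than $p$. It follows that $B$ is a norm limit of operators with values in finite sums of finite-dimensional spaces and spaces $E_{\gamma'}$ with $\min\gamma'>p$. Each such sum has type greater than $p$, which gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsep}]
In view of Proposition~\ref{prop:nonsepE}, it suffices to find complementary projections $P_0$, $P_1$ on $X$ such that $I_X$ factors through neither.

For Borel maps $\lambda,\nu\colon\Delta\to\mathcal P$ and $t\in\Delta$, let $\mu(\lambda,\nu,t)$ be the restriction of $\lambda_t$ to the Borel set $H_t=\{s:\nu_s(\{t\})>0\}$. For any finite positive measure $\mu$,
\[
\sum_{t\in\Delta}\int\nu_s(\{t\})\,d\mu(s)\leq\mu(\Delta).
\]
So for all but countably many $t$ we have $\mu(H_t)=0$, and hence $\mu(\lambda,\nu,t)\perp\mu$. There are $\mathfrak c$ triples $(\lambda,\nu,\sigma)$ with $\sigma\in\{0,1\}$; list them as $(\lambda^p,\nu^p,\sigma_p)$, $p\in(3/2,2)$. By a recursion of length $\mathfrak c$, choose points $t_p$ such that the measures $\mu_p=\mu(\lambda^p,\nu^p,t_p)$ are pairwise singular. Some of them may be zero.

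Enumerate the unit vector basis of $E_\gamma$ as $(e_{\gamma,n})_{n\in\N}$. Since $\gamma$ is finite, there are partitions of $\Delta$ into clopen sets $U^0_{\gamma,n}$ and $U^1_{\gamma,n}$ with
\[
\mu_p(U^{\sigma_p}_{\gamma,n})\leq2^{-n}\qquad(p\in\gamma).
\]
Let $A_\sigma(s)$ be the coordinate projection onto those $e_{\gamma,n}$ for which $s\in U^\sigma_{\gamma,n}$. The maps $A_0$ and $A_1$ are strongly continuous, and $P_\sigma=M_{A_\sigma}$ are complementary projections. By the Borel--Cantelli lemma, if $p\in\gamma$, then
\begin{equation}\label{eq:BC}
A_{\sigma_p}(s)|_{E_\gamma}\text{ has finite rank for $\mu_p$-almost every $s$.}
\end{equation}

Suppose that $LP_\sigma R=I_X$. Let $\lambda$ and $\nu$ be given by Lemma~\ref{lem:control} for $L$ and $R$, respectively. Let $p$ be the index of $(\lambda,\nu,\sigma)$, and put $t=t_p$. For $x\in E_{\{p\}}=\ell_p$, set $f_n=R(\one_{O_n(t)}\otimes x)$. By \eqref{eq:control},
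\[
\norm{f_n(s)-f_m(s)}^2\leq C\norm x^2\,\nu_s(O_n(t)\setminus O_m(t))\qquad(n<m).
\]
Thus $\rho(s)x=\lim_nf_n(s)$ defines an operator $\rho(s)\colon\ell_p\to E$ of norm at most $\norm R$. Again by \eqref{eq:control}, $\rho(s)=0$ for $s\notin H_t$. Since $x=(LP_\sigma f_n)(t)$, inequality \eqref{eq:control} for $L$ and dominated convergence give a constant $C'$ such that
\begin{equation}\label{eq:lower}
\norm x\leq C'\int\norm{A_\sigma(s)\rho(s)x}\,d\mu_p(s)\qquad(x\in\ell_p).
\end{equation}

The continuous functions $R(\one_{O_n(t)}\otimes e_i)$ have separable ranges. Hence the ranges of all the $\rho(s)$ lie in one countable subsum of $E$. By \eqref{eq:BC}, Lemma~\ref{lem:pitt} therefore applies to $A_\sigma(s)\rho(s)$ for $\mu_p$-almost every $s$. Take $x=N^{-1/p}\sum_{i\leq N}\pm e_i$ in \eqref{eq:lower} and average over the signs. The left side equals $1$, while the right side tends to $0$ by dominated convergence. This contradiction shows that $I_X$ factors through neither $P_0$ nor $P_1$. In particular, neither $P_0X$ nor $P_1X$ is isomorphic to $X$.
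\end{proof}

\end{document}
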